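# Exact Low-Rate Reliability of Classical-Quantum Channels with Constant Composition Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The constant composition sphere packing bound of Dalai and Winter is tight above the critical rate, but at low rates it can be loose and even infinite. We give an upper bound which is exact at low rates. For every classical-quantum channel and every constant composition code, we show that either the error exponent agrees with that of the union bound over pairs of codewords, or it lies below a single-letter threshold. On an explicit range of rates, the reliability function is therefore the optimal union bound exponent, a classical packing quantity. For commuting states we sharpen the threshold, and the range reaches the critical rate under a concavity condition. For binary channels we deduce an explicit bound which, for suitable channels, meets the random coding exponent well below the critical rate.

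## I. Introduction

The sphere packing bound of Shannon, Gallager and Berlekamp [1] was extended to classical-quantum channels by Dalai [2], and to arbitrary constant compositions by Dalai and Winter [3]. Cheng, Hsieh and Tomamichel [4] obtained polynomial prefactors. The exponent is now known to be achievable above the critical rate, by work of Renes [5], Li and Yang [6] and, for every composition, Cheng and Liu [7].

Below the critical rate, the known lower bounds on the reliability function, such as Holevo's expurgated bound [8], add up the contributions of all pairs of codewords. The low-rate upper bounds of [2], [3] retain only the closest pair. To close this gap one must understand when the union bound overcounts errors. For the binary symmetric channel, this question was studied by Litsyn [9], Barg and McGregor [10], Barg [11] and Burnashev [12], who combined distance distributions with estimates on intersections of error events. There are no such events when the states do not commute.

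In this paper we address the question for general classical-quantum channels. If the union bound overcounts exponentially, then the off-diagonal part of a Gram matrix of the code is nearly positive semidefinite, and it remains so when one position is erased. A Plotkin-type argument then constrains the pairs which dominate the union bound, and these pairs force a large error probability. The resulting upper bound equals the reliability function throughout a low-rate range.

We use the distributions of Nussbaum and Szkoła [13]. Our decoder orthogonalizes eigenvectors in order of decreasing eigenvalue, an idea used by Li [14] for a fixed number of hypotheses. Expanding a Gram matrix along a projective decoder also appears, for zero-error list codes, in [15].

## II. Definitions

Let the channel have a finite input alphabet $\mathcal X$ and density operators $S_x$ on a finite-dimensional space. A code has codewords $\mathbf x_1,\dots,\mathbf x_M\in\mathcal X^n$, all with the same composition $P_n$, and rate $R_n=\frac1n\log M$. We write $S_m$ for the product state of $\mathbf x_m$. Logarithms are natural.

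As in [3], $E(R,P)$ is the largest value of $\limsup-\frac1n\log \mathsf P_{\rm e,max}$ over codes and decoders with $R_n\to R>0$ and $P_n\to P$. Here $\mathsf P_{\rm e,max}$ is the maximal error probability. The main theorem of [3] states that, for $0<\varepsilon<R$,
$$E(R,P)\le \sup_{\rho\ge0}\,[E_0(\rho,P)-\rho(R-\varepsilon)],$$
where
$$E_0(\rho,P)=\min_F\Big[-(1+\rho)\sum_xP(x)\log \operatorname{Tr}S_x^{\frac1{1+\rho}}F^{\frac{\rho}{1+\rho}}\Big]$$
and $F$ ranges over density operators.

The *union bound* of a code is
$$U=\frac1M\sum_{m\ne m'}\ \min_{0\le s\le1}\operatorname{Tr}S_m^sS_{m'}^{1-s},$$
where $S^0$ is the support projector. Define $E_U(R,P)$ like $E(R,P)$, with $U$ in place of $\mathsf P_{\rm e,max}$. It involves no measurement, and depends on a code only through the joint types of its pairs.

Let $Z(x,x')=\operatorname{Tr}S_x^{1/2}S_{x'}^{1/2}$ and $d(x,x')=-\log Z(x,x')$. When $Z(x,x')>0$, set
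$$\omega_{xx'}=\frac{S_x^{1/4}S_{x'}^{1/2}S_x^{1/4}}{Z(x,x')},\qquad
d^\sharp(x,x')=\frac{d(x,x')}2+\frac{D(\omega_{xx'}\|S_x)+D(\omega_{x'x}\|S_{x'})}4,$$
where $D$ is the quantum relative entropy. We have
$$d/2\le d^\sharp\le d. \tag{1}$$
The upper bound follows by differentiating at $r=1$ the Araki–Lieb–Thirring inequality [16],
$$\operatorname{Tr}(S_x^{1/4}S_{x'}^{1/2}S_x^{1/4})^r\le\operatorname{Tr}S_x^{r/2}S_{x'}^{r/2},\qquad r\ge1.$$
Pure states give $d^\sharp=d/2$, and commuting states give $d^\sharp=d$.

Let $\mathcal K(P)$ be the set of symmetric distributions $\tau$ on $\mathcal X^2$, with marginals $P$, which satisfy the following condition.

- If no two states are orthogonal, the matrix $[\tau(x,x')/Z(x,x')]$ is positive semidefinite.
- Otherwise, the matrix $[\tau(x,x')]$ is positive semidefinite and vanishes wherever $Z$ does.

Writing $\langle\tau,f\rangle=\sum\tau(x,x')f(x,x')$, our threshold is the value of the semidefinite program
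$$E^*(R,P)=\max\{\langle\tau,d^\sharp\rangle:\ \tau\in\mathcal K(P),\ \langle\tau,d-d^\sharp\rangle\le R\}.$$

## III. A Converse to the Union Bound

The following theorem requires no hypothesis on the channel.

**Theorem 1.** *Consider any sequence of constant composition codes with $R_n\to R$ and $P_n\to P$.*

*(a) There are decoders with average error probability at most $e^{O(\sqrt n)}U$.*

*(b) Any decoders satisfy $\mathsf P_{\rm e,max}\ge e^{-o(n)}\min\{U,\ e^{-nE^*(R,P)}\}$.*

*Consequently,*
$$E_U(R,P)\le E(R,P)\le\max\{E_U(R,P),\,E^*(R,P)\}. \tag{2}$$

*Proof:* See Appendix A for (a) and (b). The right side of (2) follows from (b). The left side follows from (a) after discarding the worse half of the codewords. ∎

Whenever $E_U\ge E^*$, the upper bound in (2) is exact, and so it supersedes the sphere packing bound. We now identify rates where this happens. Let $\theta$ be the largest ratio $d^\sharp(x,x')/d(x,x')$ over pairs with $0<Z(x,x')<1$, with $\theta=0$ if there are none.

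**Theorem 2.** *We have $E(R,P)=E_U(R,P)$ whenever $R+E^*(R,P)\le E_0(1,P)$. In particular, this identity holds for*
$$0<R\le(1-\theta)E_0(1,P).$$
*For every pure-state channel $\theta\le1/2$, and for almost every channel of output dimension at least two $\theta<1$.*

*Proof:* We first show that
$$E_U(R,P)\ge E_0(1,P)-R. \tag{3}$$
Restrict to the support of $P$. Let $F$ attain $E_0(1,P)$, and put $z_x=\operatorname{Tr}S_x^{1/2}F^{1/2}$.

The operator $B=F^{1/2}$ maximizes the concave function $\sum_xP(x)\log\operatorname{Tr}S_x^{1/2}B$ over the positive part of the Hilbert–Schmidt unit ball. The gradient is a positive operator whose inner product with $B$ is one. By Cauchy–Schwarz, optimality is therefore equivalent to
$$F^{1/2}=\sum_xP(x)S_x^{1/2}/z_x. \tag{4}$$

Choose $P_n=P+O(1/n)$ and draw codewords uniformly from its type class. Their law is at most $\mathrm{poly}(n)P^{\otimes n}$. Hence (4) gives
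$$\mathbb E\,S_m^{1/2}\le\mathrm{poly}(n)\,e^{-nE_0(1,P)/2}(F^{1/2})^{\otimes n}.$$
It follows that $\mathbb E\,U\le\mathrm{poly}(n)Me^{-nE_0(1,P)}$, which proves (3) and the first assertion.

For a feasible $\tau$ we have $\langle\tau,d^\sharp\rangle\le\theta\langle\tau,d\rangle\le\theta(R+\langle\tau,d^\sharp\rangle)$. Thus $R+E^*\le R/(1-\theta)$ when $\theta<1$, which gives the second assertion.

Finally, $d-d^\sharp$ is nonnegative and real analytic on the connected set of pairs of full-rank states. It extends continuously to distinct non-orthogonal pure states, where it is positive. It therefore vanishes only on a null set. ∎

## IV. Commuting States and the Critical Rate

The threshold $E^*$ gains from noncommutativity through (1). For commuting states a different argument does better.

Let $W(y|x)$ be the eigenvalues of $S_x$ in a common eigenbasis. With $F$ and $z_x$ as in (4), set $V_P(y|x)=\sqrt{W(y|x)F(y)}/z_x$. The critical rate and the sphere packing exponent at that rate are
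$$R_{\rm crit}(P)=I(P,V_P),\qquad E_{\rm crit}(P)=D(V_P\|W|P).$$
Their sum is $E_0(1,P)$; see [17]. Let $\overline E_{\rm crit}$ be the upper concave envelope of $E_{\rm crit}$.

**Theorem 3.** *If the states commute, Theorem 1 also holds with $\overline E_{\rm crit}(P)$ in place of $E^*(R,P)$. Hence $E(R,P)=E_U(R,P)$ for*
$$0<R\le E_0(1,P)-\overline E_{\rm crit}(P).$$
*If $\overline E_{\rm crit}(P)=E_{\rm crit}(P)$, this is the whole interval $0<R\le R_{\rm crit}(P)$.*

*Proof:* See Appendix B for the first statement. The others follow from (3). ∎

In the last case $E(R,P)$ is characterized at all rates, by the union bound up to the critical rate and by the sphere packing bound above it.

One would like Theorem 3 to hold for noncommuting states as well. We have not proved this. Its proof uses a chain rule for the output given the message, for which we have no adequate quantum substitute. Thus, in general, Theorem 2 stops short of the critical rate.

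We also note that $E_U$ is not a single-letter expression. The next section evaluates it on an interval.

## V. Connections with the Linear Programming Bound

Let $\mathcal X=\{0,1\}$, let $P$ be uniform, and abbreviate $Z=Z(0,1)\in(0,1)$ and $d^\sharp=d^\sharp(0,1)$. With $h$ the binary entropy, put
$$\delta_0=\frac Z{1+Z},\qquad R^*=\log\frac2{1+Z}-\delta_0d^\sharp,\qquad R_{\rm LP}(\delta)=h\Big(\tfrac12-\sqrt{\delta(1-\delta)}\Big).$$

**Theorem 4.** *For such a channel the following hold.*

*(a) $E(R,P)=E_U(R,P)$ for $0<R\le R^*$, and $E_U(R,P)$ depends on the channel only through $Z$.*

*(b) If $\delta_0\le\delta<1/2$ and $R\ge R_{\rm LP}(\delta)$, then*
$$E(R,P)\le\max\Big\{\delta_0d^\sharp,\ \ \log2-h(\delta)-R+\delta\log\frac1Z\Big\}.$$

*(c) If $R_{\rm LP}(\delta_0)\le R\le R^*$, then $E(R,P)=\log\frac2{1+Z}-R$.*

*Proof:* Two codewords of equal composition have equally many positions of the kinds $(0,1)$ and $(1,0)$. The log-convex function $\operatorname{Tr}S_m^sS_{m'}^{1-s}$ is therefore symmetric about $s=1/2$. Its minimum is $Z^{d_H(\mathbf x_m,\mathbf x_{m'})}$, where $d_H$ is the Hamming distance.

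The condition $\tau\in\mathcal K(P)$ reads $\tau(0,1)+\tau(1,0)\le\delta_0$, so $E^*\le\delta_0d^\sharp$. Also, (4) gives $E_0(1,P)=\log\frac2{1+Z}$. Part (a) now follows from Theorem 2.

Appendix C shows that, under the hypotheses of (b),
$$E_U(R,P)\le\log2-h(\delta)-R+\delta\log(1/Z). \tag{5}$$
Together with (2), this proves (b). Taking $\delta=\delta_0$ and using (3) proves (c). ∎

By (1), $R^*\ge\log2-h(\delta_0)$, the rate below which expurgation improves on random coding. Throughout that range, every binary classical-quantum channel has, at uniform composition, exactly the reliability of the binary symmetric channel with $2\sqrt{p(1-p)}=Z$.

As an example of (c), take two pure states with overlap $0.8$. Then
$$E(R,P)=\log(2/1.64)-R\qquad\text{for }0.066\le R\le0.111.$$
The critical rate is about $0.132$, and the sphere packing bound is infinite for $R<0.105$. Since $Z$ and $d^\sharp$ are continuous, the interval in (c) is also nonempty for all nearby mixed-state channels.

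## Appendix A: Proof of Theorem 1

We write $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for the Schatten norms. Positive constants $C,c$ do not depend on $n$.

### A. Eigenvalue distributions

All $S_m$ have the same spectrum, with polynomially many distinct positive eigenvalues, each at least $e^{-Cn}$. Let $Q_m^a$ be the eigenprojector of $S_m$ for the eigenvalue $e^a$.

For an ordered pair $p=(m,m')$ with $m\ne m'$, put $Z_p=\operatorname{Tr}S_m^{1/2}S_{m'}^{1/2}$. We ignore pairs with $Z_p=0$, and define
$$q_p(a,a')=Z_p^{-1}e^{(a+a')/2}\operatorname{Tr}Q_m^aQ_{m'}^{a'},\qquad \Omega(a,a')=\sum_pZ_p\,q_p(a,a').$$
Then $q_p$ is the law of a sum of $n$ independent, uniformly bounded random vectors, one for each position. As in [13], we have
$$\sum_{a,a'}e^{-|a-a'|/2}\Omega(a,a')\le MU\le e^{O(\sqrt n)}\sum_{a,a'}e^{-|a-a'|/2}\Omega(a,a'). \tag{6}$$

The first inequality follows from $\min\{e^a,e^{a'}\}\le e^{sa+(1-s)a'}$. For the second, fix $p$, let $s$ minimize $\operatorname{Tr}S_m^sS_{m'}^{1-s}$, and tilt $q_p$ by $e^{(s-1/2)(a-a')}$. Under the tilted law, $a-a'$ has variance $O(n)$. Its mean is zero if $0<s<1$, nonnegative if $s=0$, and nonpositive if $s=1$. By Chebyshev's inequality, with probability at least $1/2$,
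$$\min\{e^a,e^{a'}\}\ge e^{-C\sqrt n}e^{sa+(1-s)a'}.$$
Summing proves (6).

### B. Proof of part (a)

Let $V_k$ be the matrix whose columns are the eigenvectors of all the $S_m$ with $a>-k\sqrt n$. All eigenvectors with positive eigenvalue are included at some $k=K=O(\sqrt n)$. By (6), the nondecreasing numbers $u_k=\|V_k^*V_k-\mathbb 1\|_2$ satisfy
$$u_k^2\le e^{k\sqrt n}MU.$$
Enlarge the output space so that polar decompositions can be taken with isometries. The polar isometry $\tilde V_k$ of $V_k$ satisfies $\|\tilde V_k-V_k\|_2\le u_k$.

We construct isometries $G_k$, each extending $G_{k-1}$ by new columns, and write $t_k=\|G_k-V_k\|_2$, with $t_0=0$. Split $\tilde V_k=(A,B)$ into old and new columns, and put $B'=(\mathbb 1-G_{k-1}G_{k-1}^*)B$. Since $A^*B=0$,
$$\|B-B'\|_2=\|(G_{k-1}-A)^*B\|_2\le t_{k-1}+u_k.$$
Append to $G_{k-1}$ a polar isometry $B''$ of $B'$ with range orthogonal to that of $G_{k-1}$. A polar isometry is a nearest isometry, so $\|B''-B'\|_2\le\|B-B'\|_2$. Thus $t_k\le3t_{k-1}+3u_k$, and $t_k\le5^ku_k$.

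Measure along the columns of $G_K$ and output the message of the observed column. The error probabilities of all messages sum to at most
$$\sum_ke^{-(k-1)\sqrt n}\,t_k^2\le K\,25^Ke^{\sqrt n}MU.$$
This proves (a).

### C. A consequence of decodability

Fix a decoder with maximal error $\epsilon$. By Naimark's theorem, we may assume that it consists of mutually orthogonal projectors $\Pi_m$ on a larger space. Write $\bar\Pi_m=\mathbb 1-\Pi_m$.

**Lemma 5.** *Let $B_m,B'_m$ be operators into the output space, of norm at most $\beta$, with $\|\bar\Pi_mB_m\|_2^2\le\eta$ and $\|\bar\Pi_mB'_m\|_2^2\le\eta$. Let $X$ have blocks $X_{mm'}=B_m^*B'_{m'}$ for $m\ne m'$, and zero diagonal blocks. Then $X=N+T$, where*
$$\|N\|_2^2\le4\beta^2M\eta,\qquad\|T\|_1\le2M\eta,\qquad\|T_{mm'}\|_1\le\eta.$$

*Proof:* For $m\neq m'$ we have $\mathbb 1=\Pi_m+\Pi_{m'}+\bar\Pi_m\bar\Pi_{m'}$. Accordingly, set
$$N_{mm'}=B_m^*(\Pi_m+\Pi_{m'})B'_{m'},\qquad T_{mm'}=B_m^*\bar\Pi_m\bar\Pi_{m'}B'_{m'}.$$
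Orthogonality gives $\sum_{m:m\ne m'}\|B_m^*\Pi_mB'_{m'}\|_2^2\le\beta^2\eta$. The other term of $N$ is bounded in the same way.

The matrix $T$ is the off-diagonal part of a product of two matrices with Hilbert–Schmidt norms at most $\sqrt{M\eta}$. Removing the diagonal blocks at most doubles the trace norm. The last bound is Hölder's inequality. ∎

Write $X=X_+-X_-$ for the positive and negative parts of a Hermitian matrix. If $X=N+T\ge-\beta^2\mathbb 1$, then
$$\|X_-\|_2^2=-\operatorname{Tr}X_-X\le\|X_-\|_2\|N\|_2+\beta^2\|T\|_1,$$
and therefore
$$\|X_-\|_2^2\le\|N\|_2^2+2\beta^2\|T\|_1. \tag{7}$$

### D. Proof of part (b)

Suppose that, for some $\sigma>0$, along a subsequence we have $U>0$ and
$$\epsilon\le e^{-2\sigma n}U. \tag{8}$$
It suffices to show that $-\frac1n\log\epsilon\le E^*(R,P)+o(1)$ along a further subsequence.

**Step 1: equal eigenvalues dominate.** Let $\Omega^*=\max_a\Omega(a,a)$. For $a>a'$, apply Lemma 5 with $B_m=B_m'=Q_m^a+Q_m^{a'}$, $\beta=1$ and $\eta=\epsilon e^{-a'}$. Adding its diagonal blocks makes $X$ a Gram matrix, so $X\ge-\mathbb 1$. By (7),
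$$\|X_-\|_2^2\le8M\epsilon e^{-a'}.$$

Split $X$ into four blocks according to $a$ and $a'$. Then $\|X^{aa'}\|_2^2=e^{-(a+a')/2}\Omega(a,a')$, and similarly for the other blocks. Positivity gives $\|X_+^{aa'}\|_2^2\le\|X_+^{aa}\|_2\|X_+^{a'a'}\|_2$. By the triangle inequality,
$$\Omega(a,a')\le C\big(\sqrt{\Omega^*}+\sqrt{M\epsilon}\big)\big(\sqrt{\Omega^*}+e^{|a-a'|/2}\sqrt{M\epsilon}\big).$$
Substituting in (6) gives $MU\le e^{O(\sqrt n)}(\Omega^*+M\epsilon)$. With (8), for large $n$ we obtain
$$\Omega^*\ge e^{\sigma n}M\epsilon,\qquad \Omega(a,a')\le C\Omega^*\quad\text{if }|a-a'|\le\sigma n. \tag{9}$$

**Step 2: selection of pairs.** Let $a_0$ attain $\Omega^*$, and put $J_r=[a_0-r,a_0+r]^2$ and $\Delta=n^{2/3}$. Let $\mathcal G_r$ be the set of pairs for which the mean of $q_p$ lies in $J_r$. Write $Z(\mathcal G)=\sum_{p\in\mathcal G}Z_p$. By (9),
$$\sum_pZ_p\,q_p(J_{\sigma n/2})\le\mathrm{poly}(n)\,\Omega^*. \tag{10}$$
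By Hoeffding's inequality, $q_p$ gives mass at most $e^{-cn^{1/3}}$ to points which differ from its mean by $\Delta/2$ or more in some coordinate. In particular, $Z(\mathcal G_r)\le\mathrm{poly}(n)\Omega^*$ for $r\le\sigma n/4$.

We claim that, uniformly in $r\le\sigma n/4$,
$$\sum_{p\notin\mathcal G_{r+\Delta}}Z_p\,q_p(J_r)=o(\Omega^*). \tag{11}$$
Split the positions into $k$ nearly equal groups. Fix $k$ so large that changing the outcomes in one group moves $a$ and $a'$ by at most $\sigma n/4$.

Let $\mathcal A$ be the event $(a,a')\in J_r$. Let $\mathcal A_j$ consist of the outcomes which agree with an element of $\mathcal A$ outside group $j$. The Loomis–Whitney inequality for product measures [18] states that $\Pr(\mathcal A)^{k-1}\le\prod_j\Pr(\mathcal A_j)$. Each $\mathcal A_j$ implies $(a,a')\in J_{\sigma n/2}$, so
$$q_p(J_r)^{1-1/k}\le q_p(J_{\sigma n/2}).$$
For $p\notin\mathcal G_{r+\Delta}$, Hoeffding's bound now gives $q_p(J_r)\le e^{-cn^{1/3}/k}q_p(J_{\sigma n/2})$. Summing and using (10) proves (11).

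Taking $r=0$ in (11) gives $Z(\mathcal G_\Delta)\ge\Omega^*/2$. Along $r=\Delta,4\Delta,7\Delta,\dots$ up to $n^{5/6}$, the quantity $Z(\mathcal G_r)$ thus grows by at most a polynomial factor in total. Hence one of these values satisfies $Z(\mathcal G_{r+3\Delta})\le(1+o(1))Z(\mathcal G_r)$.

Fix this $r$ and put $\mathcal G=\mathcal G_r$. Using (9) and (11), we have
$$Z(\mathcal G)\ge\tfrac12e^{\sigma n}M\epsilon,\qquad
\min_{p\in\mathcal G}q_p(J_{r+\Delta/2})\to1,\qquad
\sum_{p\notin\mathcal G}Z_p\,q_p(J_{r+2\Delta})=o(Z(\mathcal G)). \tag{12}$$

Give $p\in\mathcal G$ the probability $Z_p/Z(\mathcal G)$, and let $\tau_n$ be the expected joint type of the pair. It is symmetric, has marginals $P_n$, and vanishes wherever $Z$ does. Pass to a subsequence on which $\tau_n\to\tau$.

**Step 3: positivity.** Let $I=[a_0-r-\Delta,\,a_0+r+\Delta]$ and $A_m=\sum_{a\in I}e^{a/4}Q_m^a$. Since $I$ has length $o(n)$,
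$$\|A_m\|_\infty^2\le e^{a_0/2+o(n)},\qquad A_m^2\le e^{-a_0/2+o(n)}S_m.$$
Lemma 5 thus applies to $B_m=B_m'=A_m$, with
$$\beta^2=e^{a_0/2+o(n)},\qquad\eta=\epsilon\, e^{-a_0/2+o(n)},\qquad\beta^2M\eta=o(Z(\mathcal G)). \tag{13}$$
Call the resulting matrix $X$.

Assume first that no two states are orthogonal. Fix a position $i$. Define $A_m^{(i)}$ like $A_m$, with the same interval $I$, but from the product of the other $n-1$ states. Let $X^{(i)}$ have off-diagonal blocks $A^{(i)}_mA^{(i)}_{m'}$ and zero diagonal blocks.

Deleting one position changes $(a,a')$ by $O(1)$. So (12) gives, uniformly in $i$,
$$\sum_{m\neq m'}\left|\,\|X^{(i)}_{mm'}\|_2^2-\frac{\mathbb 1[p\in\mathcal G]\,Z_p}{Z(x_{m,i},x_{m',i})}\right|=o(Z(\mathcal G)). \tag{14}$$

For each $(x,x')$, choose unit eigenvectors $u$ of $S_x$ and $u'$ of $S_{x'}$, with positive eigenvalues and $\langle u|u'\rangle\ne0$. Apply Lemma 5 to
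$$B_m=\mathbb 1[x_{m,i}=x]\,|u\rangle\otimes A_m^{(i)},\qquad B'_m=\mathbb 1[x_{m,i}=x']\,|u'\rangle\otimes A_m^{(i)}.$$
The parameters (13) remain valid, because $|u\rangle\langle u|\le CS_x$ and $|u'\rangle\langle u'|\le CS_{x'}$.

Dividing by $\langle u|u'\rangle$ and summing over $(x,x')$ yields a decomposition of $X^{(i)}$ with the same bounds, up to constants. Since $X^{(i)}\ge-\beta^2\mathbb 1$, inequality (7) gives $\|X^{(i)}_-\|_2^2=o(Z(\mathcal G))$. By (14), $\|X^{(i)}_+\|_2^2=O(Z(\mathcal G))$.

Let $f:\mathcal X\to[-1,1]$, and let $L$ multiply block $m$ by $f(x_{m,i})$. Then
$$\sum_{m\ne m'}f(x_{m,i})f(x_{m',i})\|X^{(i)}_{mm'}\|_2^2=\operatorname{Tr}LX^{(i)}LX^{(i)}\ge-2\|X_+^{(i)}\|_2\|X_-^{(i)}\|_2=-o(Z(\mathcal G)).$$
Using (14), averaging over $i$ and taking the limit, we get
$$\sum_{x,x'} f(x)f(x')\frac{\tau(x,x')}{Z(x,x')}\ge0.$$

If some states are orthogonal, the same computation with $X$ in place of $X^{(i)}$ shows that $[\tau(x,x')]$ is positive semidefinite. In both cases $\tau\in\mathcal K(P)$.

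**Step 4: the error probability.** Write $X=N+T$ as in Lemma 5, and let $K_p=S_m^{1/4}S_{m'}^{1/4}$. We have
$$\|K_p-A_mA_{m'}\|_2^2=Z_p\big(1-q_p(J_{r+\Delta})\big).$$
By (12) and (13), $\sum_{p\in\mathcal G}\|K_p-T_{mm'}\|_2^2=o(Z(\mathcal G))$. So, with probability $1-o(1)$ over $p\in\mathcal G$,
$$\|K_p-T_{mm'}\|_2^2\le Z_p/16. \tag{15}$$

Fix such a pair, with letters $(x_i,x_i')$. Then $K_pK_p^*=Z_p\bigotimes_i\omega_{x_ix'_i}$. Let $H_p$ be the von Neumann entropy of this product state. By Chebyshev's inequality, keeping only the typical singular values of $K_p$ gives an operator $K'$ with
$$\|K'\|_2^2\ge Z_p/2,\qquad\|K'\|_\infty\le\sqrt{Z_p}\,e^{-H_p/2+O(\sqrt n)}.$$
By (15), $|\operatorname{Tr}K'^*T_{mm'}|\ge Z_p/4$. Therefore
$$\epsilon\, e^{-a_0/2+o(n)}\ge\|T_{mm'}\|_1\ge\sqrt{Z_p}\,e^{H_p/2-O(\sqrt n)}. \tag{16}$$

The two coordinates of the mean of $q_p$ are
$$\sum_i\operatorname{Tr}\omega_{x_ix_i'}\log S_{x_i}\qquad\text{and}\qquad\sum_i\operatorname{Tr}\omega_{x_i'x_i}\log S_{x_i'}.$$
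Both equal $a_0+o(n)$, because $p\in\mathcal G$. Also, $\omega_{xx'}$ and $\omega_{x'x}$ have the same spectrum. Thus (16) reads $-\log\epsilon\le\sum_id^\sharp(x_i,x_i')+o(n)$. Averaging over the pairs satisfying (15), we obtain
$$-\tfrac1n\log\epsilon\le\langle\tau,d^\sharp\rangle+o(1). \tag{17}$$

It remains to check the rate constraint. The distribution $Z_p/Z(\mathcal G)$ has entropy at most $2\log M$, so
$$\log Z(\mathcal G)\le2\log M-n\langle\tau_n,d\rangle.$$
Since $Z(\mathcal G)\ge M\epsilon$, this and (17) give $\langle\tau,d-d^\sharp\rangle\le R$. Hence $\tau$ is feasible for $E^*(R,P)$, and (17) completes the proof. ∎

## Appendix B: Proof of Theorem 3

Assume (8), and keep $\mathcal G$, $I$ and $\beta$ from Appendix A. Let $w_m(\mathbf y)$ be the output distribution of message $m$. Since the states commute, the decoder acts as a randomized rule $\phi(m|\mathbf y)$. Consider the probability distribution
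$$\mu(m,m',\mathbf y)=\mathbb 1[(m,m')\in\mathcal G]\,\frac{\sqrt{w_m(\mathbf y)w_{m'}(\mathbf y)}}{Z(\mathcal G)}.$$

By (12), both log-likelihoods lie in $I$ with probability $1-o(1)$. In that case $\sqrt{w_mw_{m'}}\le e^{o(n)}w_{m'}$. Under $\mu$, the decoder therefore outputs $m$ with probability at most
$$o(1)+e^{o(n)}M\epsilon/Z(\mathcal G)=o(1).$$
Under the channel, it fails to output $m$ with probability at most $\epsilon$. Data processing and the chain rule give
$$(1-o(1))\log\frac1\epsilon-\log2\le\mathbb E_\mu D(\mu_{\mathbf y|m}\|w_m)\le\sum_i\mathbb E_\mu D\big(\mu_{y_i|m,\mathbf y_{-i}}\,\|\,W(\cdot|x_{m,i})\big). \tag{18}$$
Here $\mathbf y_{-i}$ omits position $i$. The last step is Han's inequality, which holds because conditioning reduces entropy. The right side is $O(n)$.

Fix $i$. Let $t_m(\mathbf y_{-i})$ be the square root of the likelihood of $\mathbf y_{-i}$ under message $m$ if the log-likelihood lies in $I$, and zero otherwise. Put
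$$v_m=t_m\sqrt{W(y_i|x_{m,i})},\qquad\pi_x=\sum_{m:\,x_{m,i}=x}t_m,\qquad\Sigma=\sum_x\pi_x.$$
By (12), $\mu$ is within $o(1)$ in total variation of the measure $\mathbb 1[m\ne m']\,v_mv_{m'}/Z(\mathcal G)$. We modify the latter in two ways.

1. *Discard the outputs with $\Sigma<n\beta^2$.* For $m\neq m'$ we have $1\le(1-\phi(m|\mathbf y))+(1-\phi(m'|\mathbf y))$. Also $v_m\le e^{-a_0/2+o(n)}w_m(\mathbf y)$. The discarded mass is thus at most $e^{o(n)}M\epsilon/Z(\mathcal G)=o(1)$.

2. *On the remaining outputs, add the terms $m=m'$.* For fixed $\mathbf y_{-i}$, they have weight $\sum_mt_m^2\le\Sigma^2/n$. All terms together have weight at least $\sum_x\pi_x^2\ge\Sigma^2/|\mathcal X|$. The added mass is again $o(1)$.

Normalize the resulting measure. Given $\mathbf y_{-i}$, the pair $(x_{m,i},y_i)$ now has law proportional to
$$\pi_x\sqrt{W(y|x)}\,\sum_{x'}\pi_{x'}\sqrt{W(y|x')}. \tag{19}$$
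Moreover, $y_i$ is conditionally independent of $m$ given $(x_{m,i},\mathbf y_{-i})$.

Let $P_\pi$ be the input marginal of (19). The distribution $F$ with $\sqrt F\propto\sum_x\pi_x\sqrt{W(\cdot|x)}$ satisfies (4) for $P_\pi$. So (19) is $P_\pi\times V_{P_\pi}$, and its conditional divergence from $W$ is $E_{\rm crit}(P_\pi)$.

Conditional entropy of $y_i$ is continuous in total variation, uniformly in the size of the conditioning alphabet. The function $\log W(y_i|x_{m,i})$ is bounded on the support of both measures. Hence (18) yields
$$-\tfrac1n\log\epsilon\le\mathbb E\,E_{\rm crit}(P_\pi)+o(1),\qquad\mathbb E\,P_\pi=P+o(1),$$
where the expectations include the average over $i$.

The pairs $(P_\pi,E_{\rm crit}(P_\pi))$ depend continuously on the normalized weights $\pi$, so they have a compact convex hull. It follows that $-\frac1n\log\epsilon\le\overline E_{\rm crit}(P)+o(1)$. ∎

## Appendix C: Proof of Inequality (5)

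Bounds of this kind on distance distributions are due to Litsyn [9]. We give a short derivation along the lines of Navon and Samorodnitsky [19]. By continuity in $\delta$, we may assume $R>R_{\rm LP}(\delta)$. Put $w=\frac12-\sqrt{\delta(1-\delta)}$.

Let $\mathsf A$ be the adjacency operator of $\{0,1\}^n$. Let $\varphi\ge0$ be the unit Perron vector of its restriction to the weights in $[wn,wn+\sqrt n]$, extended by zero. On functions of the weight, $\mathsf A$ is tridiagonal with entries $\sqrt{(k+1)(n-k)}$. Hence $\mathsf A\varphi\ge\lambda\varphi$, with $\lambda=n(1-2\delta+o(1))$.

Set $\hat\varphi(\mathbf x)=\sum_{\mathbf e}\varphi(\mathbf e)(-1)^{\mathbf e\cdot\mathbf x}$ and
$$g(\mathbf x)=(n-2|\mathbf x|-\lambda+1)\,\hat\varphi(\mathbf x)^2.$$
This is the transform of the nonnegative function $((\mathsf A-\lambda+1)\varphi)*\varphi$, whose value at zero is one. Therefore
$$\sum_{m,m'}g(\mathbf x_m+\mathbf x_{m'})\ge M^2.$$
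By Cauchy–Schwarz, $g(\mathbf 0)\le e^{n(h(w)+o(1))}=o(M)$. Also $g(\mathbf x)\le0$ for $|\mathbf x|>n(\delta+o(1))$. So the pairs $m\ne m'$ at distance at most $n(\delta+o(1))$ satisfy
$$\sum\hat\varphi(\mathbf x_m+\mathbf x_{m'})^2\ge M^2e^{-o(n)}. \tag{20}$$

For $|\mathbf x|=j$ we have $\hat\varphi(\mathbf x)^2\le\sum_kK_k(j)^2/\binom nk$. Here $k$ runs over the chosen weights, and $K_k(j)$ is the coefficient of $z^k$ in $(1-z)^j(1+z)^{n-j}$.

On the circle $|z|=\sqrt{w/(1-w)}$, the logarithm of the modulus of this polynomial is concave in $\operatorname{Re}z$. For $j\le\delta n$, it is maximized at the positive real point. Cauchy's estimate thus gives, for $j\le n(\delta+o(1))$,
$$\hat\varphi(\mathbf x)^2\le e^{o(n)}\,2^n\delta^j(1-\delta)^{n-j}.$$
Since $Z\le\delta/(1-\delta)$, in this range
$$Z^j\ge e^{-n(\log2-h(\delta)+o(1))}\,Z^{\delta n}\,\hat\varphi(\mathbf x)^2.$$
Summing over the pairs in (20) and dividing by $M$ proves (5). ∎

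## References

[1] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels, I," *Inf. Control*, vol. 10, 1967.

[2] M. Dalai, "Lower bounds on the probability of error for classical and classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[3] M. Dalai and A. Winter, "Constant compositions in the sphere packing bound for classical-quantum channels," arXiv:1509.00715.

[4] H.-C. Cheng, M.-H. Hsieh and M. Tomamichel, "Quantum sphere-packing bounds with polynomial prefactors," arXiv:1704.05703.

[5] J. M. Renes, "Tight lower bound on the error exponent of classical-quantum channels," *IEEE Trans. Inf. Theory*, vol. 71, 2025.

[6] K. Li and D. Yang, "Reliability function of classical-quantum channels," *Phys. Rev. Lett.*, vol. 134, 010802, 2025.

[7] H.-C. Cheng and P.-C. Liu, "Error exponents for quantum packing problems via an operator layer cake theorem," arXiv:2507.06232.

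[8] A. S. Holevo, "Reliability function of general classical-quantum channel," *IEEE Trans. Inf. Theory*, vol. 46, 2000.

[9] S. Litsyn, "New upper bounds on error exponents," *IEEE Trans. Inf. Theory*, vol. 45, 1999.

[10] A. Barg and A. McGregor, "Distance distribution of binary codes and the error probability of decoding," arXiv:cs/0407011.

[11] A. Barg, "On the asymptotic accuracy of the union bound," arXiv:cs/0412111.

[12] M. V. Burnashev, "On reliability function of BSC: expanding the region, where it is known exactly," arXiv:1603.04564.

[13] M. Nussbaum and A. Szkoła, "The Chernoff lower bound for symmetric quantum hypothesis testing," *Ann. Statist.*, vol. 37, 2009.

[14] K. Li, "Discriminating quantum states: the multiple Chernoff distance," *Ann. Statist.*, vol. 44, 2016.

[15] M. Dalai, F. Girardi and L. Lami, "Zero-error list decoding for classical-quantum channels," arXiv:2601.09786.

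[16] H. Araki, "On an inequality of Lieb and Thirring," *Lett. Math. Phys.*, vol. 19, 1990.

[17] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed., Cambridge Univ. Press, 2011.

[18] H. Finner, "A generalization of Hölder's inequality and some probability inequalities," *Ann. Probab.*, vol. 20, 1992.

[19] M. Navon and A. Samorodnitsky, "Linear programming bounds for codes via a covering argument," *Discrete Comput. Geom.*, vol. 41, 2009.
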